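\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
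\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The Fitting ideal problem for higher differentials]
{The Fitting ideal problem for higher differentials and purity of higher Nash blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fitting ideal problem of A.~Simis and B.~Ulrich asks when the analytic spread of the top exterior power of a module is at least the codimension of its non-free locus.
Its prototype is Zak's inequality for the Gauss map, which concerns the differentials of a cone.
In this paper we solve the problem for the differentials of every order, on every reduced equidimensional variety and in every characteristic.
The main tool is a purity theorem for Wronskians.
The same tool extends Nobile's theorem to all orders: if one higher Nash blowup of a variety is an isomorphism, then the variety is smooth, provided that it is normal or that the characteristic is zero.
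\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $Z$ be an irreducible projective variety that is not a linear space, and let $\gamma(Z)$ be the closure of the image of its Gauss map.
A theorem of F.~L.~Zak \cite{Zak} states that
\begin{equation}\label{eq:Zak}
\dim \gamma(Z) \geq \dim Z - \dim \Sing Z - 1,
\end{equation}
where $\dim \emptyset = -1$.
A.~Simis, K.~E.~Smith, and B.~Ulrich \cite{SSU} proved this algebraically, as a statement on the K\"ahler differentials of the homogeneous coordinate ring.

Simis and Ulrich \cite{SU} then posed the \emph{Fitting ideal problem}: for which non-free modules $E$ of rank $r$ over a noetherian local ring does one have
\begin{equation}\label{eq:FIP}
\ell\Bigl(\bigwedge^r E\Bigr) \geq \height \Fitt_r(E)\,?
\end{equation}
Here $\ell$ denotes the analytic spread.
They found affirmative cases, one of which implies \eqref{eq:Zak}, as well as counterexamples.
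For instance, \eqref{eq:FIP} reads $2 \geq 3$ for the ideal $(x,z)$ at the vertex of the cone $xy=zw$.

In this paper we decide exactly when \eqref{eq:FIP} holds for differentials, without any grading, and we allow differentials of any order $n \geq 1$.
For $n \geq 2$ this contains a question that has been studied in its own right, namely whether the higher Nash blowups of T.~Yasuda \cite{Yas} always modify a singular normal variety.
We state the two main results in \S\ref{ss:first} and \S\ref{ss:second}, and describe the method in \S\ref{ss:idea}.

\subsection{The first main theorem}\label{ss:first}

Fix an algebraically closed field $k$ and an integer $n \geq 1$.
By a variety we mean a reduced, equidimensional, separated $k$-scheme of finite type and of positive dimension.
Let $X$ be a variety of dimension $d$, and let $A=\OO_{X,x}$.
If $I$ is the kernel of $A \otimes_k A \to A$, the module of differentials of order $n$ is
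\[
\Omega^{(n)}_A = I/I^{n+1}.
\]
Its rank is $r=\binom{n+d}{d}-1$.
We state the result for closed points; see Theorem \ref{thm:FIPgen} for arbitrary points.

\begin{thm}\label{thm:A}
Let $x$ be a singular closed point of $X$. Then
\[
\ell\Bigl(\bigwedge^r \Omega^{(n)}_A\Bigr) \geq \height \Fitt_r\bigl(\Omega^{(n)}_A\bigr),
\]
unless $A$ is regular in codimension one and all the analytic branches of $X$ at $x$ are smooth.
In that exceptional case the left hand side is $1$ and the inequality fails.
In particular, the inequality holds if $A$ is analytically irreducible or satisfies Serre's condition $(S_2)$.
\end{thm}

The right hand side is the codimension of the singular locus at $x$.
The simplest exception is a union of two planes that meet in a point.

We deduce Theorem \ref{thm:A} from a geometric statement.
The $n$-th Nash blowup $\nu_n \colon \Nash_n(X) \to X$ replaces a singular point by the limits of the $n$-th infinitesimal neighborhoods of nearby smooth points (see \S\ref{sec:Nash}).
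We show that, if $X$ is normal, then $\nu_n^{-1}(\Sing X)$ has pure codimension one (Corollary \ref{cor:pure}).

\subsection{The second main theorem}\label{ss:second}

A.~Nobile \cite{Nob} proved that, in characteristic zero, $\nu_1$ is an isomorphism only if $X$ is smooth.
In positive characteristic this fails for cusps, but D.~Duarte and L.~N\'u\~nez-Betancourt \cite{DN1} proved it for normal varieties.
The following theorem extends both results to all orders.

\begin{thm}\label{thm:B}
Let $X$ be a variety.
Suppose that $X$ is normal or that $\cha k = 0$.
If $\nu_n \colon \Nash_n(X) \to X$ is an isomorphism for some $n \geq 1$, then $X$ is smooth.
\end{thm}

\begin{cor}\label{cor:B}
Under the same assumption on $X$, a local ring $A$ of $X$ is regular if and only if $\Omega^{(n)}_A$ modulo its torsion is free.
\end{cor}

Several cases of Theorem \ref{thm:B} with $n \geq 2$ were known.
Higher Nash blowups of curves were studied in \cite{Yas}.
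In characteristic zero, Duarte proved the theorem for normal toric varieties \cite{Du1} and for normal hypersurfaces \cite{Du2}.
Normal toric varieties in positive characteristic are treated in \cite{DN2}, and \cite{DN1} contains further partial results in that setting.
A preprint of S.~Saoji \cite{Sao} treats graded rings, and also the case $n=2$ in characteristic zero.

\subsection{The key idea of the proof}\label{ss:idea}

\subsubsection{Review of the case $n=1$}

Let $Y$ be a normal variety of dimension $d$.
Suppose that the Jacobian determinant of $d$ regular functions has no zeros in codimension one.
Taylor expansion with respect to these functions then extends over all of $Y$, and this forces $Y$ to be smooth.
The argument goes back to Zariski (see \cite{Lip}); we recall it in Lemma \ref{lem:Taylor}.
For $n=1$, Theorem \ref{thm:A} follows quickly by applying it to the normalized Nash blowup.

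For $n \geq 2$, what we are given is a Wronskian determinant of $\binom{n+d}{d}$ functions with no zeros in codimension one.
At each smooth point some $d$ of these functions are coordinates, but the choice could vary as the point approaches a singularity.
We have to show that a single choice works.

\subsubsection{Idea of this paper}

If the $n$-jets of some functions form a basis of the bundle of $n$-jets, then every $n$-jet has a preferred extension to an infinite jet.
Given a cotangent frame $\omega_1,\dots,\omega_d$, we extend each $\omega_i^n$ in this way and take an approximate $n$-th root.
This attaches a system of formal coordinates to every frame.
When the characteristic divides $n$, we obtain such coordinates after passing to a finite cover of the frame bundle.

It follows that the Jacobian determinants generate the unit ideal in the ring of \emph{global} functions on the frame bundle.
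Since determinants are $\SL_d$-invariant, this statement descends to $Y$ by geometric reductivity.
One Jacobian determinant is then invertible, and we are reduced to the case $n=1$.

Two ingredients have well-known precedents.
The approximate roots are a form of the Tschirnhaus transformation.
Over the complex numbers, it is known that a splitting of a jet sequence gives rise to a connection; see \cite{JR}.

\subsection{Organization of this paper}

Section \ref{sec:key} proves the purity theorem for Wronskians.
Section \ref{sec:Nash} relates \eqref{eq:FIP} to higher Nash blowups.
The two main theorems are proved in \S\ref{sec:first} and \S\ref{sec:second}.
The appendix contains an estimate for differential operators, which is needed only for the non-normal case of Theorem \ref{thm:B}.

\subsection{A list of notations}\label{ss:not}

Throughout, $d$ is the dimension of the variety under discussion, and
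\[
N=\binom{n+d}{d}=r+1.
\]

For a variety $X$ and $j \geq 0$, let $\PP^j_X$ be the sheaf of principal parts of order $j$, that is, the structure sheaf of the $j$-th infinitesimal neighborhood of the diagonal.
We regard it as an $\OO_X$-algebra through the first factor.
For a function $f$ we put $\delta^j f = 1 \otimes f \in \PP^j_X$; these elements generate $\PP^j_X$ as an $\OO_X$-module.
The fiber of $\PP^j_X$ at a closed point $x$ is $\OO_{X,x}/\fm_x^{j+1}$, and $\delta^j f$ maps to the class of $f$.
We have $\PP^n_{X,x}=A \oplus \Omega^{(n)}_A$ for $A=\OO_{X,x}$.

If $U$ is smooth and $(z_1,\dots,z_d) \colon U \to \mathbb{A}^d$ is \'etale, then
\begin{equation}\label{eq:local}
\PP^j_U = \OO_U[T_1,\dots,T_d]/(T_1,\dots,T_d)^{j+1}, \qquad T_i=\delta^j z_i - z_i .
\end{equation}
See \cite[\S 16]{EGA} for these facts.
We put $K_U=\bigwedge^d \Omega^1_U$.

The analytic branches of $X$ at a closed point $x$ are the quotients of $\wh{\OO}_{X,x}$ by its minimal primes.
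Let $\ol{X} \to X$ be the normalization.
We use the following standard consequence of excellence.
The ring $\wh{\OO}_{X,x}$ is reduced, its minimal primes correspond bijectively to the points $y \in \ol{X}$ above $x$, and $\wh{\OO}_{\ol{X},y}$ is the normalization of the corresponding branch.

\section{The key algebraic propositions}\label{sec:key}

The goal of this section is Theorem \ref{thm:Wr}.
The characteristic of $k$ is arbitrary.

\subsection{Preliminaries on formal coordinates}

\begin{defn}
Let $V$ be a $k$-scheme.
A \emph{framed formal algebra} on $V$ consists of the following data.
\begin{itemize}
\item An inverse system $(\cA_j)_{j \geq 0}$ of $\OO_V$-algebras that is Zariski locally isomorphic to the system $\bigl(\OO_V[s_1,\dots,s_d]/(s_1,\dots,s_d)^{j+1}\bigr)_{j}$.
We put $\cA=\varprojlim \cA_j$ and $\II^j=\ker(\cA \to \cA_{j-1})$.
\item A global basis $\omega_1,\dots,\omega_d$ of $\II/\II^2$.
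\end{itemize}
A \emph{coordinate system} is a tuple $t=(t_1,\dots,t_d)$ of sections of $\II$ that lifts $(\omega_1,\dots,\omega_d)$.
\end{defn}

Framed formal algebras can be pulled back term by term.
Coordinate systems exist locally, and a coordinate system $t$ identifies $\cA$ with $\OO_V[[t]]$.

\begin{lem}\label{lem:root}
Let $e \geq 1$ be an integer that is invertible in $k$.
For $1 \leq i \leq d$, let $g_i$ be a global section of $\II^e$ whose class in $\II^e/\II^{e+1}$ is $\omega_i^e$.
Then there is a unique global coordinate system $t$ with the following property: for each $i$, the expansion of $g_i-t_i^e$ in $t$ contains no monomial divisible by $t_i^{e-1}$.
The formation of $t$ commutes with pullback.
\end{lem}

\begin{proof}
It suffices to prove existence and uniqueness locally.
For a coordinate system $t$, write $g_i=t_i^e+\rho_i(t)$, where $\rho_i$ is a power series of order at least $e+1$ in variables $T_1,\dots,T_d$.

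Let $j \geq 2$.
Let $t'$ be another coordinate system such that $t_i' \equiv t_i+h_i(t) \bmod \II^{j+1}$, where $h_i$ is homogeneous of degree $j$.
Modulo $\II^{e+j}$ we have
\[
(t_i')^e \equiv t_i^e+e\,t_i^{e-1}h_i(t), \qquad \rho_i(t') \equiv \rho_i(t).
\]
Hence the series $\rho_i'$ attached to $t'$ satisfies
\begin{equation}\label{eq:change}
\rho_i' \equiv \rho_i - e\,T_i^{e-1}h_i \mod (T_1,\dots,T_d)^{e+j}.
\end{equation}
Since $e$ is invertible, exactly one choice of $h_i$ removes the monomials of degree $e+j-1$ that are divisible by $T_i^{e-1}$.
The terms of lower degree are not affected.
Making this choice for $j=2,3,\dots$ and passing to the limit proves existence.

If two solutions first differed in degree $j$, then \eqref{eq:change} would give $h_i=0$ for all $i$, a contradiction.
This proves uniqueness, which implies the compatibility with pullback.
\end{proof}

\begin{prop}\label{prop:coord}
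Let $V$ be a variety with a framed formal algebra.
Suppose that $\cA \to \cA_n$ has an $\OO_V$-linear section $\sigma$.
Then there is a finite surjective morphism $V' \to V$ such that the pullback to $V'$ has a global coordinate system.
\end{prop}

\begin{proof}
We regard $\omega_i^n$ as a section of $\II^n/\II^{n+1} \subset \cA_n$.
If $n$ is invertible in $k$, we apply Lemma \ref{lem:root} with $e=n$ and $g_i=\sigma(\omega_i^n)$, and take $V'=V$.

From now on suppose that $n=0$ in $k$.
Then $n \geq 2$, and $e=n-1$ is invertible.

\smallskip
\emph{Step 1: coordinates on an affine bundle.}
Let $W \to V$ be the scheme of tuples $u=(u_1,\dots,u_d)$ of sections of $\II/\II^3$ that lift $(\omega_1,\dots,\omega_d)$.
This is an affine bundle of relative dimension $m=d\binom{d+1}{2}$.
We pull back everything to $W$, and let $u$ be the universal tuple.

The power $u_i^{n-1}$ is a well-defined section of $\II^{n-1}/\II^{n+1} \subset \cA_n$.
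Applying Lemma \ref{lem:root} to $g_i=\sigma(u_i^{n-1})$, we obtain a global coordinate system $t$ on $W$.
It satisfies
\begin{equation}\label{eq:tu}
t_i \equiv u_i \mod \II^3 .
\end{equation}
Indeed, for a local coordinate system that lifts $u$, the series $\rho_i$ have no terms of degree $e+1=n$, so \eqref{eq:tu} follows from \eqref{eq:change} with $j=2$.
We define $c_{i,\alpha} \in \Gamma(W,\OO_W)$ by
\begin{equation}\label{eq:c}
\sigma(\omega_i^n)=t_i^n+\sum_{|\alpha|>n} c_{i,\alpha}\,t^{\alpha}.
\end{equation}
We will use these functions to cut out a subscheme of $W$ that is finite over $V$.

\smallskip
\emph{Step 2: the leading forms of the $c_{i,\alpha}$.}
Choose a coordinate system $s$ on an affine open subset $V_0 \subset V$.
Over $V_0$ we have $W=V_0 \times \Spec k[b]$, where the $m$ variables $b=(b_{i,\gamma})$ are defined by
\[
u_i=s_i+\sum_{|\gamma|=2} b_{i,\gamma}\,s^{\gamma}.
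\]
For $|\beta| \in \{n-1,n\}$, write
\[
\sigma(s^{\beta})=s^{\beta}+\sum_{|\alpha|>n} a_{\beta,\alpha}\,s^{\alpha},
\qquad a_{\beta,\alpha} \in \Gamma(V_0,\OO_V).
\]

The construction of $t$ and of the $c_{i,\alpha}$ makes sense if the $a_{\beta,\alpha}$ are replaced by indeterminates.
By Lemma \ref{lem:root}, the actual $c_{i,\alpha}$ are specializations of the resulting universal elements of $k[a,b]$.
Give $a_{\beta,\alpha}$ the weight $|\alpha|-|\beta|>0$, give $b_{i,\gamma}$ the weight $1$, and give $s_i$ the weight $-1$.
Then $g_i$ is homogeneous of weight $-(n-1)$, and $\sigma(\omega_i^n)$ is homogeneous of weight $-n$.
If the recursion in the proof of Lemma \ref{lem:root} is started at $s$, then every correction term has weight $-1$.
Hence $t_i$ has weight $-1$, and $c_{i,\alpha}$ has weight $|\alpha|-n$.

Let $c^0_{i,\alpha} \in k[b]$ be obtained from the universal $c_{i,\alpha}$ by setting $a=0$.
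It is a form of degree $|\alpha|-n$, and it does not depend on $V_0$ or $s$.
As the weights of the $a_{\beta,\alpha}$ are positive, we have
\begin{equation}\label{eq:lead}
c_{i,\alpha}=c^0_{i,\alpha}+(\text{terms of degree $<|\alpha|-n$ in $b$}).
\end{equation}

We claim that $b=0$ is the only common zero of the forms $c^0_{i,\alpha}$ in $k^m$.
At a common zero, \eqref{eq:c} with $a=0$ says that $s_i^n=t_i^n$ in the domain $k[[s]]$.
Thus $t_i=\zeta_i s_i$ with a root of unity $\zeta_i$, and the linear terms show that $\zeta_i=1$.
Now \eqref{eq:tu} gives $b=0$.

\smallskip
\emph{Step 3: the finite cover.}
By the claim, $k[b]$ is finite over the subalgebra generated by finitely many of the $c^0_{i,\alpha}$.
Graded Noether normalization then gives weighted homogeneous polynomials $\Phi_1,\dots,\Phi_m$ over $k$ such that $\Phi_1(c^0),\dots,\Phi_m(c^0)$ is a homogeneous system of parameters of $k[b]$.
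Let $V' \subset W$ be the closed subscheme defined by the global functions $\Phi_1(c),\dots,\Phi_m(c)$.

By \eqref{eq:lead}, over $V_0$ the function $\Phi_l(c)$ is a polynomial in $b$ with leading form $\Phi_l(c^0)$.
Every monomial of large degree lies in the ideal generated by these leading forms, so $V' \to V$ is finite.
Moreover, over an algebraically closed field, $m$ polynomials in $m$ variables have a common zero if their leading forms are a system of parameters: their homogenizations have a common zero in $\mathbb{P}^m$, and none at infinity.
Hence $V' \to V$ is surjective.
The restriction of $t$ to $V'$ is the required coordinate system.
\end{proof}

\subsection{Purity for Wronskians}

We need two classical facts.

\begin{lem}\label{lem:inv}
Let $G=\SL_d$ act rationally on a $k$-algebra $C$.
If elements $J_1,\dots,J_l$ of $C^G$ generate the unit ideal of $C$, then they generate the unit ideal of $C^G$.
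\end{lem}

\begin{proof}
A relation $\sum h_iJ_i=1$ holds in a finitely generated $G$-stable subalgebra, so we may assume that $C$ is finitely generated.
The group $G$ is geometrically reductive by \cite{Hab}.
For such a group, every invariant in $\sum J_iC$ has a power in $\sum J_iC^G$ (\cite{Nag}; see also \cite[Lemma 3.4.2]{New}).
We apply this to the invariant $1$.
\end{proof}

\begin{lem}\label{lem:Taylor}
Let $Y$ be a normal variety and $U \subset Y$ a smooth open subset whose complement has codimension at least two.
Let $z_1,\dots,z_d \in \Gamma(Y,\OO_Y)$ be such that $dz_1 \wedge \dots \wedge dz_d$ has no zeros on $U$.
Then $Y$ is smooth, and the $z_i-z_i(y)$ form a regular system of parameters at every closed point $y \in Y$.
\end{lem}

\begin{proof}
We may assume that $Y=\Spec B$.
By normality $\Gamma(U,\OO_U)=B$.
By \eqref{eq:local}, the maps $\delta^j$ therefore define a homomorphism $B \to B[[T_1,\dots,T_d]]$.
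It is the identity modulo the $T_i$, and it sends $z_i$ to $z_i+T_i$.
Evaluating the coefficients at $y$ gives a local homomorphism
\[
\wh{\OO}_{Y,y} \to k[[T_1,\dots,T_d]], \qquad z_i-z_i(y) \mapsto T_i .
\]
It is surjective, and its source is a domain of dimension $d$.
Hence it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:Wr}
Let $Y$ be a normal variety and $U \subset Y$ a smooth open subset whose complement has codimension at least two.
Let $f_1,\dots,f_N \in \Gamma(Y,\OO_Y)$ be such that $\delta^nf_1,\dots,\delta^nf_N$ is a basis of $\PP^n_U$.
Then $Y$ is smooth.
At each closed point $y \in Y$, some $d$ of the functions $f_a-f_a(y)$ form a regular system of parameters.
\end{thm}

\begin{proof}
We may assume that $Y$ is affine and irreducible.
Let $V \to U$ be the bundle of frames of $\Omega^1_U$.
It is smooth and irreducible.
The pullbacks of the $\PP^j_U$, together with the universal frame $\omega_1,\dots,\omega_d$, form a framed formal algebra on $V$.
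By hypothesis, the rule
\[
\sigma(\delta^nf_a)=(\delta^jf_a)_{j \geq 0} \qquad (1 \leq a \leq N)
\]
defines a linear section of $\cA \to \cA_n$.

Let $V' \to V$ be as in Proposition \ref{prop:coord}, and let $t$ be a coordinate system on $V'$.
Replacing $V'$ by an irreducible component that dominates $V$, we may assume that $V'$ is integral.
Put
\[
C=\Gamma(V,\OO_V) \subset C'=\Gamma(V',\OO_{V'}).
\]
Since $V$ is normal and $V' \to V$ is finite, the minimal polynomial over $k(V)$ of an element of $C'$ has coefficients in $C$.
Thus $C'$ is integral over $C$.

Write $df_a=\sum_i J_{ai}\,\omega_i$ with $J_{ai} \in C$.
For each subset $\lambda \subset \{1,\dots,N\}$ with $d$ elements, let $J_{\lambda}$ be the corresponding minor of the matrix $J=(J_{ai})$.
As the $\delta^nf_a$ form a basis, there are $h_{ia} \in C'$ such that
\[
t_i \equiv \sum_a h_{ia}\,\delta^nf_a \mod \II^{n+1}.
\]
Projecting to the second summand of $\cA_1=\OO \oplus \II/\II^2$ gives $\omega_i=\sum_a h_{ia}\,df_a$.
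In other words, $(h_{ia})J$ is the identity matrix.
By the Cauchy--Binet formula, the $J_{\lambda}$ generate the unit ideal of $C'$.
By lying over, they generate the unit ideal of $C$.

The group $\SL_d$ acts rationally on $C$, and
\[
C^{\SL_d}=\bigoplus_{l \in \Z} \Gamma(U,K_U^{\otimes l}).
\]
Under this identification, $J_{\lambda}$ is the section $\bigwedge_{a \in \lambda} df_a$ of $K_U$.
By Lemma \ref{lem:inv}, the $J_{\lambda}$ generate the unit ideal of this graded ring.
Taking components of degree zero, we obtain
\[
\sum_{\lambda} \theta_{\lambda} J_{\lambda}=1, \qquad \theta_{\lambda} \in \Gamma(U,K_U^{-1}).
\]
Each product $\theta_{\lambda}J_{\lambda}$ lies in $\Gamma(U,\OO_U)=\Gamma(Y,\OO_Y)$.
Given $y \in Y$, one of these products is therefore invertible on a neighborhood $Y_0$ of $y$.
For that $\lambda$, the form $J_{\lambda}$ has no zeros on $U \cap Y_0$.
Now Lemma \ref{lem:Taylor} completes the proof.
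\end{proof}

\section{Facts on higher Nash blowups}\label{sec:Nash}

Let $X$ be a variety with smooth locus $X_{\mathrm{sm}}$.

\begin{lem}\label{lem:Fitt}
The zero set of $\Fitt_N(\PP^n_X)$ is $\Sing X$.
Hence, for a singular local ring $A$ of $X$, the height of $\Fitt_r(\Omega^{(n)}_A)$ is the codimension of the singular locus in $\Spec A$.
\end{lem}

\begin{proof}
At a closed point $x$, the fiber of $\PP^n_X$ has dimension $\sum_{j \leq n}\dim_k \fm_x^j/\fm_x^{j+1}$.
The $j$-th term is at least $\binom{j+d-1}{d-1}$.
Equality holds for all $j$ if $x$ is smooth, and it fails for $j=1$ otherwise.
So the fiber has dimension greater than $N$ exactly when $x$ is singular.
The second assertion follows from $\PP^n_{X,x}=A \oplus \Omega^{(n)}_A$.
\end{proof}

Over $X_{\mathrm{sm}}$, the Grassmannian of locally free quotients of $\PP^n_X$ of rank $N$ is isomorphic to $X_{\mathrm{sm}}$.

\begin{defn}[\cite{Yas}]
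The $n$-th Nash blowup $\nu_n \colon \Nash_n(X) \to X$ is the reduced closure of $X_{\mathrm{sm}}$ in this Grassmannian.
\end{defn}

It is shown in \cite[\S 1]{Yas} that this agrees with the description by limits of infinitesimal neighborhoods.
The morphism $\nu_n$ is projective and surjective, and it is an isomorphism over $X_{\mathrm{sm}}$.
We write $\nu_n^*\PP^n_X \to \QQ$ for the tautological quotient.

For a finitely generated module $M$ over a reduced local ring $(A,\fm)$, let $\RR(M)$ be the symmetric algebra of $M$ modulo its $A$-torsion.
The analytic spread of $M$ is $\ell(M)=\dim \RR(M)/\fm\RR(M)$.

\begin{lem}\label{lem:spread}
Let $x \in X$ be any point, and put $A=\OO_{X,x}$.
\begin{itemize}
\item[(1)] We have $\ell\bigl(\bigwedge^r\Omega^{(n)}_A\bigr)=1+\dim \nu_n^{-1}(x)$.
\item[(2)] If $\Omega^{(n)}_A$ modulo its torsion is free, then $\nu_n$ is an isomorphism over a neighborhood of $x$.
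\end{itemize}
\end{lem}

\begin{proof}
(1) By the Pl\"ucker embedding, $\Nash_n(X)$ is the closure of $X_{\mathrm{sm}}$ in $\Proj$ of the symmetric algebra of $\bigwedge^N\PP^n_X$.
This closure is defined by the torsion of that algebra.
The modules $\bigwedge^N(A \oplus \Omega^{(n)}_A)$ and $\bigwedge^r\Omega^{(n)}_A$ agree modulo torsion.
Hence the base change of $\Nash_n(X)$ to $\Spec A$ is $\Proj \RR(\bigwedge^r\Omega^{(n)}_A)$, and the formula follows.

(2) Near $x$, the sheaf $\PP^n_X$ modulo torsion is locally free of rank $N$.
It defines a section of the Grassmannian, whose image is $\Nash_n(X)$.
\end{proof}

\section{The first main theorem}\label{sec:first}

\subsection{Purity of the exceptional locus}

Let $X$ be a variety, let $Y$ be the normalization of $\Nash_n(X)$, and let $\mu \colon Y \to X$ be the induced morphism.

\begin{prop}\label{prop:small}
Let $y \in Y$ be a closed point that lies on no component of codimension one of $\mu^{-1}(\Sing X)$.
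Then $Y$ is smooth at $y$, and $\mu$ is unramified at $y$.
\end{prop}

\begin{proof}
The pullback $\QQ_Y$ of $\QQ$ is locally free of rank $N$.
At $y$ it is generated by the images of the $\delta^nf$ with $f \in \OO_{X,\mu(y)}$.
Choose such functions $f_1,\dots,f_N$ whose images form a basis of $\QQ_Y$ on a neighborhood $Y_0$ of $y$.

After shrinking $Y_0$, the complement of $U=Y_0 \cap \mu^{-1}(X_{\mathrm{sm}})$ in $Y_0$ has codimension at least two.
The morphism $\mu$ identifies $U$ with an open subset of $X_{\mathrm{sm}}$, and $\QQ_Y|_U=\PP^n_U$.
So Theorem \ref{thm:Wr} applies to the pullbacks of the $f_a$.
It shows that $Y$ is smooth at $y$ and that $\fm_y$ is generated by functions that come from $X$.
\end{proof}

\begin{cor}\label{cor:pure}
Suppose that $X$ is analytically irreducible at every closed point, for example that $X$ is normal.
Then every irreducible component of $\nu_n^{-1}(\Sing X)$ has codimension one in $\Nash_n(X)$.
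\end{cor}

\begin{proof}
Since $Y \to \Nash_n(X)$ is finite and surjective, it is enough to prove the assertion for $\mu^{-1}(\Sing X)$.
If it failed, there would be a point $y$ as in Proposition \ref{prop:small} such that $x=\mu(y)$ is singular.
Then $\wh{\OO}_{X,x} \to \wh{\OO}_{Y,y}$ would be a surjection from a domain onto a regular ring of the same dimension.
It would be an isomorphism, a contradiction.
\end{proof}

\subsection{The statement and the proof}

The following is the general form of the first main theorem.

\begin{thm}\label{thm:FIPgen}
Let $x \in \Sing X$ be a point, not necessarily closed, and put
\[
A=\OO_{X,x}, \qquad \ell=\ell\Bigl(\bigwedge^r\Omega^{(n)}_A\Bigr), \qquad c=\height\Fitt_r\bigl(\Omega^{(n)}_A\bigr).
\]
Then the following are equivalent.
\begin{itemize}
\item[(a)] We have $\ell<c$.
\item[(b)] We have $c \geq 2$, and over a neighborhood of $x$ the normalization $\ol{X}$ is smooth and is unramified over $X$.
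\end{itemize}
If these conditions hold, then $\ell=1$.
\end{thm}

\begin{proof}
Suppose (a).
Since $\ell \geq 1$, we have $c \geq 2$.
By Lemma \ref{lem:Fitt}, we may shrink $X$ around $x$ so that $\dim\Sing X=d-c$.
By Lemma \ref{lem:spread}(1) and the semicontinuity of the fiber dimension of a proper morphism, we may also assume that all fibers of $\mu$ have dimension at most $\ell-1$.
Then
\[
\dim\mu^{-1}(\Sing X) \leq (d-c)+(\ell-1) \leq d-2 .
\]
By Proposition \ref{prop:small}, the variety $Y$ is smooth and $\mu$ is unramified.
Being proper, $\mu$ is finite.
It is also birational, so it is the normalization of $X$.
This proves (b).

Suppose (b), and shrink $X$ accordingly.
Let $\pi \colon \ol{X} \to X$ be the normalization.
Since $\pi$ is unramified, the map $\pi^*\PP^n_X \to \PP^n_{\ol{X}}$ is surjective on the fibers at closed points, and hence surjective.
Its target is locally free of rank $N$, so it defines an $X$-morphism $\ol{X} \to \Nash_n(X)$.
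This morphism is finite and has dense image, so it is surjective.
Therefore the fibers of $\nu_n$ are finite, and $\ell=1<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:Fitt}, the condition $c \geq 2$ means that $A$ is regular in codimension one.
By the facts recalled in \S\ref{ss:not}, the rest of condition (b) means that all branches at $x$ are smooth.
This gives the first two assertions.

If $A$ is analytically irreducible, then its only branch is singular.
If $A$ satisfies $(S_2)$ and $c \geq 2$, then $A$ is normal, and hence analytically irreducible.
So neither case is exceptional.
\end{proof}

\subsection{How to recover Zak's inequality}

Let $Z$ be as in \eqref{eq:Zak}, let $X$ be the affine cone over $Z$, and let $x$ be its vertex.
Since $Z$ is not linear, $x$ is singular.
The completion of a standard graded domain at its vertex is a domain, so $X$ is analytically irreducible at $x$.
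The singular locus of $X$ has codimension $\dim Z-\dim\Sing Z$.

The fiber $\nu_1^{-1}(x)$ consists of the limits at $x$ of tangent spaces of $X$.
The tangent spaces are constant along the lines of the cone, so this fiber is $\gamma(Z)$.
Theorem \ref{thm:A} for $n=1$, together with Lemma \ref{lem:spread}(1), now reads
\[
1+\dim\gamma(Z) \geq \dim Z-\dim\Sing Z,
\]
which is \eqref{eq:Zak}.

\section{The second main theorem}\label{sec:second}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose first that $X$ is normal.
Then $\Sing X$ has codimension at least two.
Since $\nu_n$ is an isomorphism, Corollary \ref{cor:pure} shows that $\Sing X$ is empty.

Now suppose that $\cha k=0$.
We may assume that $X=\Spec B$, and that the images of $\delta^nf_1,\dots,\delta^nf_N$ form a basis of $\QQ$ for some $f_a \in B$.
For $f \in B$, let $\partial_1(f),\dots,\partial_N(f) \in B$ be the coordinates of the image of $\delta^nf$ in this basis.
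Then each $\partial_a$ is a differential operator on $B$ of order at most $n$, and
\begin{equation}\label{eq:dual}
\partial_a(f_a)=1, \qquad \partial_a(f_{a'})=0 \quad (a' \neq a).
\end{equation}
Let $\pi \colon \ol{X} \to X$ be the normalization.

\smallskip
\emph{Step 1: $\ol{X}$ is smooth and $\pi$ is unramified.}
Let $D \subset \ol{X}$ be a prime divisor, and let $L$ be the function field of the component of $\ol{X}$ that contains $D$.
Since $L$ is a localization of $B$, the $\partial_a$ induce operators on $L$ that preserve the image of $B$.
By Proposition \ref{prop:order}, at a general closed point $y \in D$ we have
\[
\ord_y(\partial_af) \geq \ord_y(f)-n \qquad (f \in B,\ 1 \leq a \leq N).
\]

Suppose that a $k$-linear combination $f=\sum c_af_a$ lies in $\fm_y^{n+1}$.
By \eqref{eq:dual}, the constants $c_a=\partial_af$ then have positive order, so they vanish.
Hence the $f_a$ form a basis of $\OO_{\ol{X},y}/\fm_y^{n+1}$.

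Thus the open set of smooth points of $\ol{X}$ at which the $\delta^nf_a$ form a basis meets every prime divisor.
By Theorem \ref{thm:Wr}, the variety $\ol{X}$ is smooth and $\pi$ is unramified.
The determinant of the $\delta^nf_a$ has no zeros in codimension one, so they form a basis of $\PP^n_{\ol{X}}$ everywhere.
By \eqref{eq:dual}, the $\partial_a$ are the dual basis.
In particular, they are regular on $\ol{X}$, and every differential operator of order at most $n$ on $\ol{X}$ is a linear combination of them.

\smallskip
\emph{Step 2: there is only one branch.}
Let $x \in X$ be a closed point, and let $y_1,y_2 \in \pi^{-1}(x)$.
By Step 1, the maps
\[
\varphi_i \colon \wh{\OO}_{X,x} \to \wh{\OO}_{\ol{X},y_i} \qquad (i=1,2)
\]
are surjective.
The kernel $\fp_i$ of $\varphi_i$ is the minimal prime that corresponds to $y_i$.
Differential operators are continuous, so the $\partial_a$ extend to the three completed rings and commute with $\varphi_1$ and $\varphi_2$.
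Hence $\fp_2$ is stable under the $\partial_a$, and so is the proper ideal $\varphi_1(\fp_2)$.

By the last sentence of Step 1, the ideal $\varphi_1(\fp_2)$ is stable under the partial derivatives with respect to a regular system of parameters at $y_1$.
In characteristic zero, the only proper ideal of a power series ring with this property is zero.
Therefore $\fp_2 \subset \fp_1$, which implies $y_1=y_2$.

So the reduced ring $\wh{\OO}_{X,x}$ has a single minimal prime, and $\varphi_1$ is an isomorphism.
Hence $X$ is smooth at $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
If $A$ is regular, then $\Omega^{(n)}_A$ is free by \eqref{eq:local}.
The converse follows from Lemma \ref{lem:spread}(2) and Theorem \ref{thm:B}.
\end{proof}

\begin{rem}
In positive characteristic, normality cannot be omitted from Theorem \ref{thm:B}, as was already observed in \cite{Nob}.
On the cusp $y^2=x^3$ in characteristic two, the form $dx$ is torsion.
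So the K\"ahler differentials modulo torsion are freely generated by $dy$, and $\nu_1$ is an isomorphism.
\end{rem}

\appendix

\section{Properties of differential operators}\label{sec:app}

In this appendix we assume that $\cha k=0$.
A differential operator on a non-normal variety can have poles on the normalization.
The next proposition bounds them.
Its proof reduces to the semigroup argument that is familiar from the study of differential operators on monomial curves.

\begin{prop}\label{prop:order}
Let $B$ be a finitely generated $k$-domain with fraction field $L$, and let $D$ be a prime divisor on the normalization of $\Spec B$.
Let $\partial$ be a differential operator on $L$ of order at most $n$ such that $\partial(B) \subset B$.
Then, at a general closed point $y \in D$, the normalization is smooth and
\[
\ord_y(\partial f) \geq \ord_y(f)-n \qquad (f \in B).
\]
Here $\ord_y$ is the $\fm_y$-adic order.
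\end{prop}

\begin{proof}
We may assume that $\partial \neq 0$.
Since $D \to \Spec B$ is finite, there are $z_2,\dots,z_d \in B$ whose restrictions to $D$ form a transcendence basis of $k(D)$.
Let $t \in L$ be a uniformizer along $D$.
Write
\[
\partial=\sum_{j+|\beta| \leq n} a_{j,\beta}\,\partial_t^{\,j}\partial_z^{\beta}, \qquad a_{j,\beta} \in L .
\]
At a general point $y \in D$, the normalization is smooth, and $t$ and the $z_i-z_i(y)$ form a regular system of parameters.
Moreover, each nonzero $a_{j,\beta}$ has the form $t^{v_{j,\beta}}\varepsilon_{j,\beta}$ with $v_{j,\beta} \in \Z$ and a unit $\varepsilon_{j,\beta}$ at $y$.
We subtract constants from the $z_i$ so that they vanish at $y$.

Let $w$ be the maximum of the integers $j+|\beta|-v_{j,\beta}$.
Then $\partial$ lowers $\ord_y$ by at most $w$, so it is enough to show that $w \leq n$.

Let $G \subset k[t,z]$ be the span of the initial forms $\ini(f)$ at $y$ of the nonzero elements $f \in B$.
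It is a subalgebra that contains $z_2,\dots,z_d$.
Put
\[
\partial^0=\sum_{j+|\beta|-v_{j,\beta}=w} \varepsilon_{j,\beta}(y)\,t^{v_{j,\beta}}\,\partial_t^{\,j}\partial_z^{\beta}.
\]
For $0 \neq f \in B$, the element $\partial^0(\ini f)$ is either zero or equal to $\ini(\partial f)$.
Hence $\partial^0(G) \subset G$.

Among the multi-indices that occur in $\partial^0$, choose $\beta$ with $|\beta|$ maximal, and put $w'=w-|\beta|$.
If $w' \leq 0$, then $w \leq |\beta| \leq n$, so we may assume that $w'>0$.
Take the commutator of $\partial^0$ with $z_i$ exactly $\beta_i$ times, for each $i$.
The result is a nonzero operator $\theta$ that preserves $G$ and acts by
\[
\theta\bigl(t^ih(z)\bigr)=q(i)\,t^{i-w'}h(z),
\]
where $q$ is a nonzero polynomial of degree at most $n-|\beta|$.

Let $\Sigma \subset \Z_{\geq 0}$ be the set of the $t$-adic orders of the nonzero elements of $G$.
It is closed under addition.
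Writing $t=f/g$ with $f,g \in B$, we have $\ini(f)=t\ini(g)$, so $\Sigma$ contains two consecutive integers.
Hence $\Sigma$ meets every residue class modulo $w'$.

If $i \in \Sigma$ and $q(i) \neq 0$, then applying $\theta$ shows that $i-w' \in \Sigma$.
Therefore the least element of $\Sigma$ in each residue class modulo $w'$ is a root of $q$.
This gives $w'$ distinct roots, so $w' \leq n-|\beta|$.
Thus $w \leq n$.
\end{proof}

\end{document}
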